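\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\title[On derived equivalences of truncated Nakayama algebras]%
  {On derived equivalence classification of truncated linear Nakayama algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{derived category, Nakayama algebra, Coxeter polynomial, positive braid}
\subjclass[2020]{16E35, 16G20, 20F36}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{step}{Step}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\gr}{gr}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

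\begin{document}

\begin{abstract}
We classify, up to derived equivalence, all quotients of the path
algebras of equioriented linear quivers by powers of the radical.
In particular, two such algebras are derived equivalent if and only
if they have the same Coxeter polynomial.
\end{abstract}

\maketitle

\section*{Introduction and the main result}

We work over an arbitrary field $K$. Algebras and modules are
finite dimensional, and $\calD^b (\Lambda)$ is the bounded derived
category of modules over an algebra $\Lambda$. For integers $i$ and
$j$ we write $[i, j]$ for the set of integers $l$ with $i \leq l
\leq j$.

For $2 \leq r \leq n$ let $\Lambda (n, r)$ be the algebra of the
quiver
\[
1 \longrightarrow 2 \longrightarrow \cdots \longrightarrow n
\]
bound by all paths of length $r$. These are the truncated linear
Nakayama algebras. They are representation-finite, but their
derived categories are very diverse. Happel and Seidel~\cite{HS}
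found the pairs $(n, r)$ for which $\Lambda (n, r)$ is piecewise
hereditary and identified the derived category in these cases.
Further members of the family describe triangle
singularities~\cite{KLM} and Fuchsian singularities~\cite{LMR}.

The number $n$ is a derived invariant, but $r$ is not. This raises
the problem of deciding when $\Lambda (n, a)$ and $\Lambda (n, b)$
are derived equivalent. Several sufficient conditions are known.
The first one, $n = (a - 1) (b - 1)$, is called the Happel--Seidel
symmetry (see~\cite{KLM, Lad}). Lenzing, Meltzer and
Ruan~\cite{LMR} extended it to $n = (a - 1) (b - 1) \pm 1$. Dong,
Lin and Ruan~\cite{DLR} computed the Coxeter polynomials for $2 r
\geq n + 2$ and showed that $\Lambda (2 r - 1, r)$ and $\Lambda (2
r - 1, r + 1)$ are derived equivalent. Ueda~\cite{Ued} constructed
a three-parameter family of equivalences with $b = a + 1$. As far
as we know, the general problem has remained open.

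In this paper we solve it for all $n$, $a$ and $b$. We arrange the
classification as Bobi\'nski and Malicki~\cite{BM} did for the
nondegenerate gentle two-cycle algebras. They bring an algebra to a
normal form by reflections and local moves, and they separate the
normal forms by the invariant of Avella-Alaminos and
Geiss~\cite{AG}, which records the cycles of a permutation. Our
algebras are not gentle for $r > 2$. We encode $\Lambda (n, r)$ by a positive braid, on
which reflections act by cyclic rotation and local moves act by
braid relations. As an invariant we use the Coxeter polynomial,
which we read off from the orbits of a partial permutation of
$\bbZ / r \bbZ$.

To state the results, fix $n$. A pair $(a, b)$ with $2 \leq a < b
\leq n$ is called \emph{elementary} if it satisfies one of the
following conditions.
\begin{itemize}

\item[(A)]
$|n - (a - 1) (b - 1)| \leq \max \{ 1, \gcd (a, b) - 1 \}$.

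\item[(B)]
$b = a + 1$, $a = (p + 1) q + v$ and $n = p (p + 1) q + (p - 1) v$
for some integers $p \geq 2$, $q \geq 1$ and $v \geq p$, such that
$p = 2$ or $p$ divides $v$.

\item[(C)]
$b = a + 2$, $a = (p + 1) q - 1$ and $n \in \{ p a - 1, p a \}$ for
some integers $p, q \geq 2$.

\end{itemize}
We call $b \in [2, n]$ \emph{reduced} if there is no elementary
pair of the form $(a, b)$.

\begin{theo} \label{theo_list}
Every algebra $\Lambda (n, r)$ is derived equivalent to an algebra
$\Lambda (n, s)$ with $s$ reduced. The algebras $\Lambda (n, s)$
with $s$ reduced have pairwise different Coxeter polynomials, so no
two of them are derived equivalent.
\end{theo}

\begin{theo} \label{theo_equiv}
The following conditions are equivalent for $a, b \in [2, n]$.
\begin{enumerate}

\item
$\Lambda (n, a)$ and $\Lambda (n, b)$ are derived equivalent.

\item
$\Lambda (n, a)$ and $\Lambda (n, b)$ have the same Coxeter
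polynomial.

\item
$a$ and $b$ lie in the same class of the equivalence relation
generated by the elementary pairs.

\end{enumerate}
\end{theo}

For example, for $n = 21$ the classes with more than one element
are
\[
\{ 2, 21 \}, \ \{ 3, 11, 12, 13 \}, \ \{ 4, 8 \}, \ \{ 5, 6 \}, \
\{ 7, 9 \}, \ \{ 15, 16 \}, \ \{ 18, 19 \}.
\]

The equivalences of type~(A) with $|n - (a - 1) (b - 1)| \leq 1$
are those of~\cite{KLM, Lad, LMR}, and the family~(B) is due to
Ueda~\cite{Ued}. Our method gives them along with the others. The
rest of the family~(A) and the family~(C) appear to be new, apart
from special cases. Examples are $(n, a, b) = (19, 4, 8)$ and $(21,
7, 9)$. The main point of the theorems is that there are no further
equivalences.

Section~\ref{sect_tools} attaches a triangulated category to a
positive braid and finds braids for $\Lambda (n, r)$. In
Section~\ref{sect_comp} we show that elementary pairs give derived
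equivalent algebras. In Section~\ref{sect_min} we compute the
Coxeter polynomials of all the algebras $\Lambda (n, r)$ and
separate the reduced ones. General facts on derived categories of
algebras can be found in~\cite{Hap, Ric}.

\section{Basic tools and auxiliary results} \label{sect_tools}

Let $A = A_p$ be the path algebra of the quiver $p \to p - 1 \to
\cdots \to 1$, and put $\calA = \calD^b (A)$. We denote by $S_i$,
$P_i$ and $I_i$ the simple, indecomposable projective and
indecomposable injective representations at $i$. Thus $P_i$ has
support $[1, i]$ and $I_i$ has support $[i, p]$. The only nonzero
extension groups between simple modules are $\Ext^1 (S_{i + 1},
S_i) = K$. The Serre functor $\nu$ of $\calA$ sends $P_i$ to $I_i$.
We write $\langle X_1, \ldots, X_l \rangle$ for the triangulated
subcategory generated by $X_1$, \ldots, $X_l$, and put
\[
\calU_j = \langle S_1, \ldots, S_j \rangle = \langle P_1, \ldots,
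P_j \rangle, \qquad j \in [0, p].
\]

For $m \geq 1$ let $\calA_m$ be the bounded derived category of
diagrams
\[
F = (F_1 \to F_2 \to \cdots \to F_{m - 1})
\]
of $A$-modules, that is, of representations of a commutative $p
\times (m - 1)$ grid. If $Y$ is a subset of the grid closed under
successors, then the objects with cohomology supported on $Y$ form
the subcategory generated by the projectives at the vertices of
$Y$. This subcategory is therefore equivalent to the bounded
derived category of the incidence algebra of $Y$.

We put $F_0 = F_m = 0$ and $\gr_t F = \cone (F_{t - 1} \to F_t)$
for $t \in [1, m]$. For triangulated subcategories $\calW_1$,
\ldots, $\calW_m$ of $\calA$ we define
\[
\calD (\calW_1, \ldots, \calW_m) = \{ F \in \calA_m \mid \gr_t F
\in \calW_t \text{ for all } t \in [1, m] \}.
\]
We have two operations on these categories. The first one is the
well-known rotation symmetry of filtered objects
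(compare~\cite{DK}).

\begin{lemm} \label{lemm_rot}
We have $\calD (\calW_1, \ldots, \calW_m) \simeq \calD (\calW_2,
\ldots, \calW_m, \calW_1)$.
\end{lemm}

\begin{proof}
Define $R : \calA_m \to \calA_m$ by $(R F)_t = \cone (F_1 \to F_{t
+ 1})$ for $t \in [1, m - 1]$. This is the Coxeter functor of the
quiver $1 \to \cdots \to m - 1$, the composite of the reflections
at all its vertices, applied to diagrams of $A$-modules. It is an
equivalence, with quasi-inverse given by $(R^{-1} G)_t = \cone
(G_{t - 1} \to G_{m - 1}) [-1]$. The octahedral axiom gives $\gr_t
R F \simeq \gr_{t + 1} F$ for $t < m$, and $\gr_m R F \simeq (\gr_1
F) [2]$.
\end{proof}

The second operation is called merging, and its inverse splitting.

\begin{lemm} \label{lemm_merge}
Assume that $\Hom (\calW_t, \calW_{t + 1}) = 0$, and let $\calW$ be
the triangulated subcategory generated by $\calW_t$ and $\calW_{t +
1}$. Then
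\[
\calD (\ldots, \calW_t, \calW_{t + 1}, \ldots) \simeq \calD
(\ldots, \calW, \ldots).
\]
\end{lemm}

\begin{proof}
By Lemma~\ref{lemm_rot} we may assume that $t = 1$. The functor $E
: \calA_m \to \calA_{m - 1}$ which forgets $F_1$ maps the first
category to the second one.

Let $F$ and $G$ lie in the first category. Consider the subdiagram
$F' = (0 \to F_2 \to \cdots \to F_{m - 1})$ of $F$. By adjunction
$\RHom (F', G) \simeq \RHom (E F, E G)$. The diagram $F / F'$ is
the cokernel of the inclusion of $(0 \to F_1 = \cdots = F_1)$ in
$(F_1 = F_1 = \cdots = F_1)$, hence
\[
\RHom (F / F', G) \simeq \RHom_A (F_1, \gr_2 G) [-1] = 0.
\]
Thus $E$ is fully faithful on the first category.

Now let $(F_2 \to \cdots \to F_{m - 1})$ lie in the second
category. Since $F_2 \in \calW$ and $\Hom (\calW_1, \calW_2) = 0$,
there is a triangle $U \to F_2 \to V \to U [1]$ with $U \in
\calW_1$ and $V \in \calW_2$. We represent $U$ by a bounded complex
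of projectives, so that $U \to F_2$ is a map of complexes. Putting
$F_1 = U$ we obtain a preimage under $E$.
\end{proof}

Let $B_{p + 1}$ be the braid group with standard generators
$\sigma_1$, \ldots, $\sigma_p$. We write $x \sim y$ if $x$ and $y$
are conjugate in $B_{p + 1}$. For $j \in [0, p]$ put
\[
\delta_j = \sigma_1 \sigma_2 \cdots \sigma_j, \qquad \bar \delta_j
= \sigma_j \cdots \sigma_2 \sigma_1, \qquad \Delta_j = \delta_j
\cdots \delta_2 \delta_1.
\]
Recall that $Z_p = \delta_p^{p + 1} = \Delta_p^2$ is central, and
that
\begin{equation} \label{eq_conj}
\delta_p \sigma_i \delta_p^{-1} = \sigma_{i + 1} \quad (i < p),
\qquad \Delta_p \sigma_i \Delta_p^{-1} = \sigma_{p + 1 - i} \quad
(i \leq p).
\end{equation}
For $m < p$ we get $\delta_p^{m + 1} = \delta_{p - 1} \sigma_p
\delta_p^m = \delta_{p - 1} \delta_p^m \sigma_{p - m}$, so by
induction
\begin{equation} \label{eq_power}
\delta_p^m = \delta_{p - 1}^m \, \sigma_p \sigma_{p - 1} \cdots
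\sigma_{p - m + 1}, \qquad m \in [0, p].
\end{equation}
A braid is called positive if it is a product of the generators
$\sigma_i$. We call it \emph{large} if it has the form $\Delta_p x$
with $x$ positive.

For a word $w = \sigma_{i_1} \cdots \sigma_{i_m}$ we put
\[
\calD (w) = \calD (\langle S_{i_1} \rangle, \ldots, \langle S_{i_m}
\rangle).
\]
By the remark on subsets closed under successors, this category
does not depend on the choice of $p \geq \max \{ i_1, \ldots, i_m
\}$. The construction is close in spirit to the categories of
sheaves attached to positive braids in~\cite{STZ}.

\begin{prop} \label{prop_braid}
We have the following.
\begin{enumerate}

\item
Up to equivalence, $\calD (w)$ depends only on the braid
represented by $w$, and it is invariant under cyclic rotations of
$w$.

\item
If $\sigma_p$ occurs in $w$ exactly once and $w'$ is the
\textup{(}nonempty\textup{)} word obtained by deleting it, then
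$\calD (w) \simeq \calD (w')$.

\item
If $x$ and $y$ are conjugate large braids, then $\calD (x) \simeq
\calD (y)$.

\end{enumerate}
\end{prop}

\begin{proof}
(1)~Rotations are covered by Lemma~\ref{lemm_rot}. By Garside's
theorem~\cite{Gar}, two positive words which represent the same
braid are connected by braid relations. If $|i - j| \geq 2$, then
we interchange $\langle S_i \rangle$ and $\langle S_j \rangle$ by
merging and splitting. For the remaining relation let $X$ be the
indecomposable module with socle $S_i$ and top $S_{i + 1}$, and put
$\calW = \langle S_i, S_{i + 1} \rangle$. Each of the pairs $(S_i,
S_{i + 1})$, $(S_{i + 1}, X)$, $(X, S_i)$ generates $\calW$ and has
no morphisms of any degree from its first term to its second one.
Omitting the brackets $\langle \, \rangle$, we may therefore use
Lemma~\ref{lemm_merge} to pass through the sequences
\[
(S_i, S_{i + 1}, S_i), \ (\calW, S_i), \ (S_{i + 1}, X, S_i), \
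(S_{i + 1}, \calW), \ (S_{i + 1}, S_i, S_{i + 1}).
\]

(2)~Let $\sigma_p$ be the $t$-th letter and let $F \in \calD (w)$.
Evaluate the sequence $0 = F_0 \to \cdots \to F_m = 0$ at the
vertex $p$. All maps except possibly the $t$-th one become
quasi-isomorphisms, so all terms become acyclic. As $\gr_t F \in
\langle S_p \rangle$, this gives $\gr_t F = 0$. Hence we may
replace $\langle S_p \rangle$ by the zero subcategory and merge it
with a neighbour.

(3)~We use the following form of Garside's conjugacy theorem (see
\cite[Section~4]{EM}). Two conjugate large braids are connected by
a sequence of large braids, each obtained from the previous one by
$x \mapsto s^{-1} x s$, where $s$ and $s^{-1} \Delta_p$ are
positive. Since $x$ is large, $x = s x'$ with $x'$ positive. Thus
$s^{-1} x s = x' s$, and~(1) applies.
\end{proof}

Repeated merging shows that a subword $\delta_j$ may be replaced by
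the single subcategory $\calU_j$. The next lemma allows us to
change the number of strands. It corresponds to a known symmetry of
Lorenz links~\cite{BK}.

\begin{lemm} \label{lemm_young}
Let $p = \mu_1 \geq \cdots \geq \mu_h \geq 0$. Then $\calD
(\delta_{\mu_h} \cdots \delta_{\mu_1} \delta_p)$ is equivalent to
the bounded derived category of the incidence algebra of the Young
diagram $\{ (i, s) \mid s \in [1, h], \ i \in [1, \mu_s] \}$,
ordered componentwise. In particular, it does not change if the
partition $\mu$ is replaced by its transpose.
\end{lemm}

\begin{proof}
The category in question is $\calD (\calU_{\mu_h}, \ldots,
\calU_{\mu_1}, \calA)$. These subcategories increase, so it
consists of the diagrams $F_1 \to \cdots \to F_h$ with $F_t \in
\calU_{\mu_{h + 1 - t}}$ for all $t$. In the coordinates $(i, s) =
(i, h + 1 - t)$ the arrows of the grid decrease $i$ or $s$. Our
condition says that the cohomology of $F$ is supported on the Young
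diagram, which is closed under successors.
\end{proof}

We now find braids for the algebras $\Lambda (n, r)$. The tilting
object in the proof is a summand of the one which Ladkani~\cite{Lad}
uses to pass from rectangles to lines.

\begin{prop} \label{prop_words}
Let $p \geq 1$.
\begin{enumerate}

\item
If $n = p h + j$ with $j \in [0, p]$, then $\calD^b (\Lambda (n, p
+ 1)) \simeq \calD (\delta_p^{h + 1} \delta_j)$.

\item
If $n = p (r - 1) - v$ with $v \in [0, r - 1]$, then $\calD^b
(\Lambda (n, r)) \simeq \calD (\delta_p^{r - v} \delta_{p - 1}^v)$.

\item
If $n = p (r - 1) + j$ with $j \in [0, p]$ and $r > p$, then
$\calD^b (\Lambda (n, r)) \simeq \calD (\delta_p^r \bar \delta_j)$.

\end{enumerate}
\end{prop}

\begin{proof}
(1)~Let $T_1$, \ldots, $T_{h + 1}$ be the simple representations of
the quiver $1 \to \cdots \to h + 1$. In $\calA_{h + 2}$ consider
the objects
\[
X_{t p + i} = (\nu^t P_i \otimes T_{t + 1}) [t], \qquad t \geq 0, \
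i \in [1, p], \ t p + i \leq n.
\]
The only nonzero extension groups between the modules $T_t$ are
$\Ext^1 (T_t, T_{t + 1}) = K$. By the K\"unneth formula, $\RHom
(X_{t p + i}, X_{t' p + i'})$ is $\Hom_A (P_i, P_{i'})$ if $t' =
t$, it is $\Hom_A (P_i, I_{i'})$ if $t' = t + 1$, and it vanishes
otherwise. Hence $\RHom (X_l, X_{l'})$ is $K$ in degree $0$ if $l'
- l \in [0, p]$, and is zero otherwise.

The composites of nonzero maps $P_i \to P_{i'} \to P_{i''}$ are
nonzero. So are those of nonzero maps $P_i \to P_{i'} \to I_{i''}$
and $P_i \to I_{i'} \to I_{i''}$ with $i'' \leq i$, as one sees at
the vertex $i''$. Thus $X_1 \oplus \cdots \oplus X_n$ has
endomorphism algebra $\Lambda (n, p + 1)$ and no endomorphisms of
nonzero degree. This algebra has finite global dimension, so
$\langle X_1, \ldots, X_n \rangle \simeq \calD^b (\Lambda (n, p +
1))$ by~\cite{Ric}.

Every $F \in \calA_{h + 2}$ is an iterated extension of the objects
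$F_t \otimes T_t$. Therefore $\langle X_1, \ldots, X_n \rangle$
consists of all $F$ with $F_{h + 1} \in \nu^h \calU_j$. This is
$\calD (\calA, \ldots, \calA, \nu^h \calU_j)$ with $h + 1$ copies
of $\calA$, and it remains to apply $\nu^{-h}$ termwise.

(2)~Put $k = r - 1$, so that $n = k (p - 1) + (k - v)$. By~(1) and
rotation, $\calD^b (\Lambda (n, r)) \simeq \calD (\delta_{k - v}
\delta_k^p)$. In Lemma~\ref{lemm_young} this word corresponds to
the partition with $p - 1$ parts $k$ and one part $k - v$. Its
transpose has $k - v$ parts $p$ and $v$ parts $p - 1$, and gives
the word $\delta_{p - 1}^v \delta_p^{k - v + 1}$. The proof of
Lemma~\ref{lemm_young} only uses $p \geq \mu_1$, so the cases $p =
1$ and $v = k$ are included. One more rotation gives the claim.

(3)~We have $n = (p + 1) (r - 1) - (r - 1 - j)$. By~(2)
and~\eqref{eq_power} we may use the braid
\[
\delta_{p + 1}^{j + 1} \delta_p^{r - 1 - j} = \delta_p^{j + 1} \,
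\sigma_{p + 1} \sigma_p \cdots \sigma_{p - j + 1} \, \delta_p^{r -
1 - j}.
\]
Deleting $\sigma_{p + 1}$ and rotating we obtain $\delta_p^r
\sigma_p \cdots \sigma_{p - j + 1}$. By~\eqref{eq_conj} this braid
is conjugate to $\delta_p^r \bar \delta_j$, and both are large
since $r > p$.
\end{proof}

\section{Completeness of the list} \label{sect_comp}

The first assertion of Theorem~\ref{theo_list} follows by induction
on $r$ from the next proposition.

\begin{prop} \label{prop_comp}
If $(a, b)$ is an elementary pair, then $\Lambda (n, a)$ and
$\Lambda (n, b)$ are derived equivalent.
\end{prop}

\begin{proof}
In each case Proposition~\ref{prop_words} provides two large braids
in $B_{p + 1}$, and by Proposition~\ref{prop_braid} it suffices to
show that they are conjugate. We abbreviate $\delta = \delta_p$,
$\bar \delta = \bar \delta_p$, $\gamma = \delta_{p - 1}$, $Z =
Z_p$, and put $J = \bar \delta \delta$. By~\eqref{eq_power} we have
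$\delta^p = \gamma^p \bar \delta$, hence
\begin{equation} \label{eq_J}
\gamma^p = Z J^{-1}.
\end{equation}
In particular, $J$ commutes with $\gamma$. Conjugation by
$\Delta_p$ interchanges $\delta$ and $\bar \delta$.

(A)~Put $p = a - 1$, $g = \gcd (a, b)$ and $\eps = n - (a - 1) (b -
1)$. Then $j = |\eps|$ lies in $[0, p]$. If $\eps \geq 0$, then
Proposition~\ref{prop_words}(1) and~(3) give the large braids
$\delta^b \delta_j$ and $\delta^b \bar \delta_j$. If $\eps < 0$,
then Proposition~\ref{prop_words}(1) and~(2) give
\begin{align*}
\delta^{b - 1} \delta_{p - j} & = \delta^b (\sigma_{p - j + 1}
\cdots \sigma_p)^{-1} \sim \delta^b \delta_j^{-1},
\\
\delta^{b - j} \gamma^j & = \delta^b (\sigma_p \cdots \sigma_{p - j
+ 1})^{-1} \sim \delta^b \bar \delta_j^{-1},
\end{align*}
where we used~\eqref{eq_conj} and~\eqref{eq_power}. The braids on
the left are large, since $j \leq g \leq b - a$.

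If $j \leq 1$, then $\delta_j = \bar \delta_j$ and we are done.
Otherwise $j < g$. For $l \in [0, a / g - 1]$ the braid $\delta^{l
g} \Delta_j \delta^{-l g}$ is a word in $\sigma_{l g + 1}$, \ldots,
$\sigma_{l g + j}$. As $j < g$, generators belonging to different
values of $l$ commute. Let $\Gamma$ be the product of these $a / g$
braids. Since $\delta^a$ is central, conjugation by $\delta^g$
permutes the factors cyclically. Thus $\Gamma$ commutes with
$\delta^g$, hence with $\delta^b$. Moreover, $\Gamma \delta_j
\Gamma^{-1} = \Delta_j \delta_j \Delta_j^{-1} = \bar \delta_j$.
Therefore $\delta^b \delta_j^{\pm 1} \sim \delta^b \bar
\delta_j^{\pm 1}$.

(B)~Here $n = p (b - 1) - v = p (a - 1) - (v - p)$. By
Proposition~\ref{prop_words}(2) the braid for $b$ is $\delta^{(p +
1) q + 1} \gamma^v = Z^q \delta \gamma^v$. Using
also~\eqref{eq_J}, the braid for $a$ is
\[
\delta^{(p + 1) q + p} \gamma^{v - p} = Z^q \delta^{-1} \gamma^v J
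= Z^q \delta^{-1} \gamma^v \bar \delta \delta \sim Z^q \bar \delta
\gamma^v.
\]
Both braids are large since $q \geq 1$. It remains to show that
$\delta \gamma^v \sim \bar \delta \gamma^v$. For $p = 2$ this reads
$\sigma_1 \sigma_2 \sigma_1^v \sim \sigma_2 \sigma_1^{v + 1}$,
which is clear. If $v = p l$, then $\gamma^v = Z^l (\bar \delta
\delta)^{-l}$, and conjugation by $\Delta_p$ gives
\[
\delta (\bar \delta \delta)^{-l} \sim \bar \delta (\delta \bar
\delta)^{-l} = (\bar \delta \delta)^{-l} \bar \delta \sim \bar
\delta (\bar \delta \delta)^{-l}.
\]

(C)~Write $n = p a - j$ with $j \in \{ 0, 1 \}$. Then $n = p (a -
1) + (p - j) = p (b - 1) - (p + j)$. By
Proposition~\ref{prop_words}(3) the braid for $a$ is $\delta^a \bar
\delta_{p - j} = Z^q \delta^{-1} \bar \delta_{p - j}$. By
Proposition~\ref{prop_words}(2) and~\eqref{eq_J} the braid for $b$
is
\[
Z^{q - 1} \delta^{2 - j} \gamma^{p + j} = Z^q \delta^{1 - j} \bar
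\delta^{-1} \gamma^j \sim Z^q \bar \delta^{-1} \delta_{p - j}.
\]
Both braids are large since $q \geq 2$. Conjugating first by
$\Delta_p$ and then by a power of $\delta$ we get
\[
\bar \delta^{-1} \delta_{p - j} \sim \delta^{-1} \sigma_p \cdots
\sigma_{j + 1} \sim \delta^{-1} \bar \delta_{p - j}. \qedhere
\]
\end{proof}

\section{Minimality of the list} \label{sect_min}

We fix $n$. Let $r \in [2, n]$ and $k = r - 1$. The Cartan matrix
$C$ of $\Lambda (n, r)$ has entries $C_{i j} = 1$ for $j - i \in
[0, k]$ and $C_{i j} = 0$ otherwise. Put
\[
f_r (y) = \det (C^T - y C).
\]
The Coxeter polynomial of $\Lambda (n, r)$ is $f_r (-y)$. It is a
derived invariant, because derived equivalent algebras have
$\bbZ$-congruent Cartan matrices. Note that $f_r (0) = 1$ and $f_r
(y^{-1}) = (-y)^{-n} f_r (y)$.

We express $f_r$ in terms of a partial map $\varphi_r$ from $\bbZ$
to $\bbZ$. It is defined on the integers $z \not \equiv n - 1 \pmod
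r$ by
\[
\varphi_r (z) = z + \lfloor z / k \rfloor + 1 \quad \text{for } z
\in [n, n + k - 1], \qquad \varphi_r (z + r) = \varphi_r (z) + r.
\]
The $k$ numbers $\varphi_r (z) - z$, $z \in [n, n + k - 1]$, are
called the \emph{jumps} of $\varphi_r$. Each jump equals $\lfloor n
/ k \rfloor + 1$ or $\lfloor n / k \rfloor + 2$, and the sum of the
jumps is $n + k$.

Let $z \in [n, n + k - 1]$ have remainder $z'$ on division by $k$.
Since $k \equiv -1 \pmod r$, we have $\varphi_r (z) \equiv z' + 1
\pmod r$. Thus $\varphi_r$ induces a bijection from the residues
modulo $r$ other than $n - 1$ onto the nonzero residues.
Consequently $\bbZ / r \bbZ$ splits into one chain, which leads
from $0$ to $n - 1$, and a number $c_r \geq 0$ of cycles. The chain
lifts to the finite set
\[
\Pi_r = \{ 0, \varphi_r (0), \varphi_r^2 (0), \ldots \} \subset
\bbZ,
\]
which we call the \emph{thread}. The \emph{length} of a cycle is
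the sum of the jumps along it. It is a multiple of $r$.

\begin{lemm}
All cycles of $\varphi_r$ have the same length.
\end{lemm}

\begin{proof}
The map $\varphi_r$ is injective and its jumps differ by at most
one, so it is increasing. Consider a cycle with $j$ elements and
its preimage in $\bbZ$. The map $\varphi_r$ shifts this ordered set
by some number $l$ of places, and adding $r$ shifts it by $j$
places. Since we have a single cycle, $\gcd (j, l) = 1$, and the
length of the cycle is $l r$. For $z$ in the preimage, $\varphi_r^N
(z) / N$ tends to $l r / j$. This limit does not depend on the
cycle, because $\varphi_r$ is increasing and commutes with adding
$r$. Hence neither does $l$.
\end{proof}

We denote the common length of the cycles by $L_r$, and put $L_r =
\infty$ if $c_r = 0$. In the latter case the factor $(1 -
y^{L_r})^{c_r}$ below is $1$.

\begin{prop} \label{prop_cox}
We have
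\[
f_r (y) = \frac{1 - y}{1 - y^r} \, (1 - y^{L_r})^{c_r} \sum_{z \in
\Pi_r} y^z.
\]
\end{prop}

\begin{proof}
We work with polynomials in $t$ over $\bbQ (y)$. Let
\[
g = (1 + t + \cdots + t^k) (t^k - y),
\]
and let $\mathcal M$ be the family of the monomials $t^i$ with $i
\in [0, k - 1] \cup [n + k, n + 2 k - 1]$. For $i, j \in [0, n -
1]$ the $(i, j)$ entry of $C^T - y C$ is the coefficient of $t^{k +
i}$ in $t^j g$. Hence $\pm f_r$ is the determinant of the family
$\mathcal M$, $g$, $t g$, \ldots, $t^{n - 1} g$ with respect to the
basis $1$, $t$, \ldots, $t^{n + 2 k - 1}$.

For $j \geq 1$ we may replace $t^j g$ by $t^{j - 1} (t - 1) g$.
These polynomials are monic of degrees $2 k + 1$, \ldots, $n + 2 k
- 1$. So $\pm f_r$ is the determinant of the family $\mathcal M$,
$g$ modulo $(t - 1) g = (t^r - 1) (t^k - y)$, with respect to the
basis $1$, \ldots, $t^{2 k}$. We pass to
\[
\bbQ (y) [t] / (t^r - 1) \times \bbQ (y) [t] / (t^k - y)
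\]
with its monomial basis. This multiplies the determinant by the
resultant of $t^r - 1$ and $t^k - y$, which is $\pm (1 - y^r)$.

For $z \in \bbZ$ put $e_z = (t^{z - 1}, 0)$. This vector depends
only on $z$ modulo $r$, and the image of $g$ is $(1 - y) (e_0 +
\cdots + e_k)$. Let $z \in [n, n + k - 1]$ and $m = \varphi_r (z) -
z$. Then $z + k - m k \in [0, k - 1]$, so in $\mathcal M$ we may
replace $t^{z + k}$ by $t^{z + k} - y^m t^{z + k - m k}$. The image
of this element is
\[
u_z = e_z - y^{\varphi_r (z) - z} e_{\varphi_r (z)}.
\]
The monomials $1$, \ldots, $t^{k - 1}$ project onto the basis of
the second factor. Therefore
\[
(1 - y^r) f_r (y) = \pm (1 - y) \det (u_n, \ldots, u_{n + k - 1},
e_0 + \cdots + e_k),
\]
where the determinant is taken in the basis $e_0$, \ldots, $e_k$.

This determinant is block triangular with respect to the
decomposition of $\bbZ / r \bbZ$ into the cycles and the chain. A
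cycle contributes $\pm (1 - y^{L_r})$. Let $z^* = \max \Pi_r$.
Modulo the vectors $u_z$ of the chain we have $e_z = y^{z^* - z}
e_{z^*}$ for $z \in \Pi_r$, so the chain contributes $\pm \sum_{z
\in \Pi_r} y^{z^* - z}$. Replacing $y$ by $y^{-1}$ we obtain the
required formula up to a factor $\pm y^l$. This factor is $1$,
since both sides have constant term $1$.
\end{proof}

We put
\[
\Sigma_r = \{ z + i r \mid z \in \Pi_r, \ i \in \bbZ, \ 0 \leq i r
< L_r \}.
\]
The elements of $\Pi_r$ are distinct modulo $r$. Hence a
nonnegative multiple of $r$ lies in $\Sigma_r$ if and only if it is
less than $L_r$. Moreover, $\Sigma_r$ and $\Pi_r$ have the same
elements less than $r$. We use these two facts without further
comment.

\begin{coro} \label{coro_inv}
If $f_a = f_b$, then $c_a = c_b$ and $\Sigma_a = \Sigma_b$. If in
addition $c_a \geq 2$, then $L_a = L_b$, so this number is
divisible by both $a$ and $b$.
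\end{coro}

\begin{proof}
The number $c_r$ is the multiplicity of $1$ as a root of $f_r$. The
power series $f_r / (1 - y)$ equals $\sum_{z \in \Sigma_r} y^z$ if
$c_r \leq 1$, and it equals $(1 - y^{L_r})^{c_r - 1} \sum_{z \in
\Sigma_r} y^z$ if $c_r \geq 2$. In the latter case $L_r$ is the
least exponent with a negative coefficient.
\end{proof}

We need one more description of $\varphi_r$.

\begin{lemm} \label{lemm_desc}
Let $n = (q - 1) (r - 1) + \eps$ with $|\eps| < r$. Let $\theta$ be
the sign of $\eps$, and let $I$ be the set of integers between $0$
and $\eps$, both included. The following hold for $z \in \bbZ$,
where congruences are modulo $r$.
\begin{enumerate}

\item
If $z + q$ is not congruent to an element of $I$, then $\varphi_r
(z) = z + q$.

\item
If $z + q$ is congruent to an element of $I \setminus \{ \eps \}$,
then $\varphi_r (z) = z + q + \theta$.

\item
If $z + q \equiv \eps$, then $\varphi_r (z)$ is not defined.

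\end{enumerate}
\end{lemm}

\begin{proof}
We have $n - 1 + q \equiv \eps$, which gives~(3). Let $z = n + i$
with $i \in [0, k - 1]$, so that $z + q \equiv \eps + 1 + i$. The
jump at $z$ is $q + \lfloor (\eps + i) / k \rfloor$. It equals $q +
1$ if $\eps + 1 + i \geq r$, it equals $q - 1$ if $\eps + 1 + i
\leq 0$, and it equals $q$ otherwise. This gives~(1) and~(2).
\end{proof}

The jumps in~(2) are called \emph{exceptional}. They are exactly
the jumps which end at an integer congruent to an element of $I
\setminus \{ 0 \}$.

From now on we assume that $a < b$ are reduced and $f_a = f_b$. We
derive a contradiction in a sequence of steps. We write $c = c_a =
c_b$ and $\Sigma = \Sigma_a = \Sigma_b$. Since $b$ does not divide
$a$, Corollary~\ref{coro_inv} gives the following:
\begin{equation} \label{eq_short}
\text{if } a \notin \Sigma, \text{ then } L_a = a \text{ and } c =
1.
\end{equation}

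\begin{step} \label{step_near}
We have $|n - (a - 1) (b - 1)| \geq a$.
\end{step}

\begin{proof}
Put $\eps = n - (a - 1) (b - 1)$ and suppose that $|\eps| < a$. As
$(a, b)$ is not elementary, $|\eps| \geq 2$ and $|\eps| \geq g$,
where $g = \gcd (a, b)$. In particular, $a, b \geq 3$. We apply
Lemma~\ref{lemm_desc} to $\varphi_a$ with $q = b$, and to
$\varphi_b$ with $q = a$. The rest of the proof only uses $|\eps| <
\min \{ a, b \}$, so it is symmetric in $a$ and $b$.

Call a pair $(i, j)$ of positive integers a solution if $|i b - j
a| \leq |\eps|$. The pair $(a / g, b / g)$ is a solution. Any two
solutions are comparable componentwise, because $a + b > 2 |\eps|$.
Let $(i, j)$ be the least solution and put $t = i b - j a$. Then
\begin{itemize}

\item[($*$)]
for $0 < i' < i$ the number $i' b$ is not congruent modulo $a$ to
an integer of absolute value at most $|\eps|$, and the same holds
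for $j' a$ modulo $b$ if $0 < j' < j$.

\end{itemize}
If $t = 0$, then $i = a / g$. Since $g \leq |\eps| < a$, there is
$i'$ with $0 < i' < a / g$ and $i' b \equiv g \pmod a$, contrary
to~($*$). Thus $t \neq 0$. Interchanging $a$ and $b$ if necessary,
we may assume that $t \in I \setminus \{ 0 \}$.

By~($*$) the thread $\Pi_a$ starts with $0$, $b$, \ldots, $(i - 1)
b$. Its next element, if there is one, is $i b + \theta$, and all
later ones exceed $i b$. None of $0$, $b$, \ldots, $(i - 1) b$, $i
b + \theta$ is congruent to $i b \equiv t$ modulo $a$. Hence $i b
\notin \Sigma_a = \Sigma_b$, and so $L_b \leq i b$.

Consider a cycle of $\varphi_b$. If it has no exceptional jump,
then $L_b$ is a common multiple of $a$ and $b$. The minimality of
$i$ then gives $L_b = i b$, so $a$ divides $t$, which is
impossible. We may therefore cut the cycle into pieces at the ends
of its exceptional jumps. A piece with $j'$ jumps has length $j' a
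+ \theta$, and modulo $b$ it leads from some $w \in I \setminus \{
0 \}$ to some $w' \in I \setminus \{ 0 \}$. Then $j' a \equiv (w' -
\theta) - w \pmod b$, where $w' - \theta$ and $w$ lie in $I$. So
$j' \geq j$ by~($*$). Now
\[
L_b \leq j a + t < \min \{ (j + 1) a + \theta, \ 2 (j a + \theta)
\}.
\]
Hence there is only one piece, and $L_b = j a + \theta$. In
particular, $j a \equiv -\theta \pmod b$.

This congruence and~($*$) show that every $w \in I \setminus \{ 0
\}$ lies on a cycle of $\varphi_b$ with $j$ jumps, of which only
the last one is exceptional. These cycles are distinct, so $c \geq
|\eps| \geq 2$. By Corollary~\ref{coro_inv} the number $a$ divides
$L_b = j a + \theta$, a contradiction.
\end{proof}

We have $\Sigma \neq \{ 0 \}$, since otherwise $c = 1$
by~\eqref{eq_short} and $f_a = 1 - y$, whereas $n > 1$. Let $\beta$
be the least positive element of $\Sigma$. All jumps are at least
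$2$, so $\beta \geq 2$.

\begin{step}
We have $\beta \leq a$.
\end{step}

\begin{proof}
Suppose that $\beta > a$. By~\eqref{eq_short} we have $L_a = a$ and
$c = 1$, so $\Sigma = \Pi_a$ and $\beta = \varphi_a (0)$. Thus
$\varphi_a$ has the jump $\beta > a$, while the jumps along its
cycle are at most $a$. Hence the jumps are $a$ and $\beta = a + 1$.
Each jump equal to $a$ forms a cycle, so there is exactly one such
jump. Summing the jumps we get $n = a (a - 1) - 1$.

If $b = a + 1$, then $(a, b)$ satisfies~(A), which is excluded. So
$b > \beta$ and $\beta = \varphi_b (0)$. All jumps of $\varphi_b$
are then at least $a$. Summing them we get $n \geq (a - 1) (b - 1)
> a (a - 1)$, a contradiction.
\end{proof}

Let $r \in \{ a, b \}$ satisfy $r > \beta$, which always holds for
$r = b$. Then $\varphi_r (0) = \beta$. Put
\[
\eps_r = n - (\beta - 1) (r - 1).
\]
The $r - 1$ jumps of $\varphi_r$ have sum $\beta (r - 1) + \eps_r$
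and differ from $\beta$ by at most one, so $|\eps_r| < r$. From now
on we apply Lemma~\ref{lemm_desc} to $\varphi_r$ with $q = \beta$.
The jump at $0$ is defined and is not exceptional, hence
\begin{equation} \label{eq_range}
\eps_r < \beta < r + \eps_r.
\end{equation}

Assume in addition that $\eps_r < 0$. Then $\beta \geq 3$, because
$n \geq r$. Let $M_r$ be the least multiple of $\beta$ with $M_r
\geq r + \eps_r$. By~\eqref{eq_range} we have $M_r \geq 2 \beta$.
The thread $\Pi_r$ runs through the multiples of $\beta$ up to $M_r
- \beta$. It ends there if $M_r = r + \eps_r$. Otherwise it
continues with jumps $\beta - 1$ as long as it stays below $r$.
This gives the following description.
\begin{itemize}

\item[($\dagger$)]
The elements of $\Sigma$ less than $r$ are the numbers $0$,
$\beta$, \ldots, $M_r - \beta$ and, in the case $M_r > r + \eps_r$
only, the numbers $M_r - 1 + h (\beta - 1)$, $h \geq 0$, which are
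less than $r$. In particular, $M_r \notin \Sigma$ if $M_r < r$.

\end{itemize}

\begin{step}
We have $\beta < a$.
\end{step}

\begin{proof}
Suppose that $\beta = a$. Step~\ref{step_near} and~\eqref{eq_range}
give $v \geq a$, where $v = -\eps_b$. Hence $a \geq 3$, and $M =
M_b$ satisfies $M \leq b - v + a - 1 < b$. By~($\dagger$) we have
$M \notin \Sigma$. As $a$ divides $M$, this means that $L_a \leq
M$. The least jump of $\varphi_a$ is
\[
d = \lfloor n / (a - 1) \rfloor + 1 = b - \lceil v / (a - 1)
\rceil.
\]
Thus $M \geq L_a \geq d > b - v$, and~($\dagger$) gives $M - 1 \in
\Sigma$. This number is not divisible by $a$, so $M - 1 \geq
\varphi_a (0) \geq d$. Therefore
\[
b - \lceil v / (a - 1) \rceil \leq M - 1 \leq b - v + a - 2.
\]
The function $v - \lceil v / (a - 1) \rceil$ is nondecreasing in
$v$ and takes the value $a - 1$ at $v = a + 1$. It follows that $v
= a$, $d = b - 2$ and $M = b - 1$.

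The jumps of $\varphi_a$ now have sum $(a - 1) (b - 1) - 1$, so $a
- 2$ of them are equal to $b - 1$. Each of these forms a cycle,
because $a$ divides $M = b - 1$. Hence $c \geq a - 2$ and $L_a = b
- 1$. Since $b$ does not divide $L_a$, Corollary~\ref{coro_inv}
gives $a = 3$. Then $n = 2 (b - 2) - 1$, and $b - 1 = M = 3 q$ with
$q \geq 2$. So the pair $(b - 2, b)$ satisfies~(C) with $p = 2$,
and $b$ is not reduced.
\end{proof}

We now have $2 \leq \beta < a < b$. Put $p = \beta - 1$, $e = b -
a$ and $\eps = \eps_a$. The pairs $(\beta, a)$ and $(\beta, b)$ do
not satisfy~(A), so $|\eps| \geq 2$ and $|\eps_b| \geq 2$.
By~\eqref{eq_range} we have $\eps \leq p$, hence $\eps_b = \eps - e
p \leq 0$. Thus $\eps_b < 0$, so $p \geq 2$ and~($\dagger$) applies
to $b$. The number $M = M_b$ satisfies
\begin{equation} \label{eq_M}
b + \eps_b = a + \eps - e (p - 1) \leq M \leq a + \eps + 1 - (e -
1) (p - 1).
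\end{equation}

\begin{step}
We have $\eps \geq 2$.
\end{step}

\begin{proof}
Suppose that $\eps \leq -2$. Then~($\dagger$) applies to $a$ as
well. By~\eqref{eq_M} we have $M < a$, so $M \notin \Sigma$. Thus
$M$ is the least positive multiple of $\beta$ outside $\Sigma$,
and~($\dagger$) for $a$ gives $M_a = M$. In particular, $M \geq a +
\eps > b + \eps_b$, so $M - 1 \in \Sigma$ by~($\dagger$) for $b$.
Using~($\dagger$) for $a$ again we get $M > a + \eps$.
Now~\eqref{eq_M} forces $e = 1$ and $M = a + \eps + 1$. Write $M =
(p + 1) (q + 1)$ and $v = p - \eps$. Then $q \geq 1$, $v > p$, and
\[
a = (p + 1) q + v, \qquad n = p a - v = p (p + 1) q + (p - 1) v.
\]
We show that $p$ divides $v$ or $p = 2$. Then $(a, b)$
satisfies~(B), a contradiction.

Assume first that $a \in \Sigma$. As $M < a < b$,
statement~($\dagger$) for $b$ shows that $p$ divides $a - (M - 1) =
v - p$.

Assume now that $a \notin \Sigma$, so that $L_a = a$ and $c = 1$
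by~\eqref{eq_short}. The jumps of $\varphi_a$ are $p$ and $p + 1$,
and $0$ is not a value of $\varphi_a$. Hence the cycle contains the
residue of $-i$ for some $i \in [1, p]$. We follow the orbit of
$-i$ by Lemma~\ref{lemm_desc}. For $i = 1$ it ends at $M - 1 -
\beta$, since $M - 1 = a + \eps$. For $i \in [2, p]$ it reaches $M
- i$ by jumps $\beta$, and then continues by jumps $p$ as long as
it stays below $a$. So it contains $a - i$ if and only if $p$
divides $a - M$, and this condition does not depend on $i$. As $L_a
= a$, it holds for one $i \in [2, p]$, hence for all of them. The
resulting cycles are distinct, because each of them lifts to a
single orbit, which meets $[-p, -1]$ only once. Thus $p - 1 \leq c
= 1$.
\end{proof}

\begin{step} \label{step_last}
We have $a = M - 1$.
\end{step}

\begin{proof}
We know that $2 \leq \eps < \beta$. Since $(\beta, a)$ does not
satisfy~(A), the number $\beta$ does not divide $a$. By~($\dagger$)
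for $b$ it suffices to show that $a$ is the least element of
$\Sigma$ which is not divisible by $\beta$. By
Lemma~\ref{lemm_desc} all elements of $\Pi_a$ less than $a$ are
multiples of $\beta$. So we only have to prove that $a \in \Sigma$.

Otherwise $L_a = a$ and $c = 1$ by~\eqref{eq_short}. The cycle then
lifts to a single orbit of $\varphi_a$. All jumps are at least
$\beta > \eps$, so this orbit meets $[1, \eps]$ at most once. Thus
the cycle has at most one exceptional jump. As $\beta$ does not
divide $a$, it has exactly one, and $a \equiv 1 \pmod \beta$. But
then each $w \in [1, \eps]$ gives an orbit
\[
w, \quad w + \beta, \quad \ldots, \quad w + a - 1 - \beta, \quad w
+ a.
\]
These orbits yield $\eps \geq 2$ distinct cycles, contrary to $c =
1$.
\end{proof}

We can now finish the proofs of the main results.

\begin{proof}[Proof of Theorem~\ref{theo_list}]
The first assertion was proved in Section~\ref{sect_comp}. The
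Coxeter polynomial has degree $n$, so for the second one it remains
to reach a contradiction in the situation above. By
Step~\ref{step_last} we have $a + 1 = M = (p + 1) q$ with $q \geq
2$. From~\eqref{eq_range} and~\eqref{eq_M} we get
\[
(e - 1) (p - 1) \leq \eps \leq p.
\]

If $e = 1$, then $\beta$ divides $b$ and $|\eps_b| = p - \eps <
\beta$. So $(\beta, b)$ satisfies~(A).

If $e = 2$, then $n = p (a - 1) + \eps \in \{ p a - 1, p a \}$. So
$(a, b)$ satisfies~(C).

If $e \geq 3$, then $p = 2$, $e = 3$ and $\eps = 2$. Hence $b - 1 =
3 (q - 1) + 4$ and $n = 2 a = 6 (q - 1) + 4$. So $(b - 1, b)$
satisfies~(B).

In each case $b$ is not reduced, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_equiv}]
Condition~(3) implies~(1) by Proposition~\ref{prop_comp}, and (1)
implies~(2). Assume~(2). Chains of elementary pairs connect $a$ and
$b$ with reduced numbers $a'$ and $b'$. By
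Proposition~\ref{prop_comp} we have $f_{a'} = f_a = f_b = f_{b'}$.
Thus $a' = b'$ by Theorem~\ref{theo_list}, and~(3) follows.
\end{proof}

\end{document}
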